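\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\vphi}{\varphi}
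\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title{A short proof of the classification of\\ type $\III$ Bernoulli crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Vaes and Verraedt classified the Bernoulli crossed products $(P,\phi)^\Lambda\rtimes\Lambda$, where $P$ is an amenable factor, $\phi$ is almost periodic and $\Lambda$ is a free product with an infinite amenable free factor. Their proof that $\Lambda$ is an invariant rests on the normalizer theorems of Popa--Vaes and Ioana. We give a proof that uses neither these theorems, nor any deformation or approximation property of $\Lambda$. They are replaced by an elementary estimate for central states on the boundary of the Bass--Serre tree.
\end{abstract}

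\section{Introduction}

Noncommutative Bernoulli shifts were used by Connes \cite{Co74} to construct full factors of type $\III$. Telling their crossed products apart is hard already for a commutative base: the factors $L^\infty(X_0^{\F_n})\rtimes\F_n$ were only distinguished through the unique Cartan theorem of Popa and Vaes \cite{PV14}. Building on that work, Vaes and Verraedt \cite{VV15} obtained a complete classification in the almost periodic case. The purpose of this article is to give a simpler proof of it.

Given a factor $P$ with a faithful normal state $\phi$ and a countable group $\Lambda$, write $(P,\phi)^\Lambda$ for the tensor product of copies of $(P,\phi)$ indexed by $\Lambda$. The group $\Lambda$ acts on it by left translation of the indices. When $\phi$ is almost periodic, $\Gamma(P,\phi)$ denotes the multiplicative group generated by the eigenvalues of the modular operator $\Delta_\phi$. The following is \cite[Theorem A]{VV15}.

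\begin{thmstar}\label{thm.A}
For $i=0,1$, let $P_i\neq\C$ be an amenable factor with separable predual and with a faithful normal almost periodic state $\phi_i$. Let $\Lambda_i=\Sigma_i*\Upsilon_i$, where $\Sigma_i$ is a countably infinite amenable group and $\Upsilon_i$ is a nontrivial countable group. Then
$$(P_0,\phi_0)^{\Lambda_0}\rtimes\Lambda_0\;\cong\;(P_1,\phi_1)^{\Lambda_1}\rtimes\Lambda_1$$
if and only if $\Gamma(P_0,\phi_0)=\Gamma(P_1,\phi_1)$ and $\Lambda_0\cong\Lambda_1$.
\end{thmstar}

That equal invariants give isomorphic factors is deduced in \cite{VV15} from Ocneanu's theorem \cite{Oc85} and Bowen's co-induction method \cite{Bo11}. We keep that argument and present it in condensed form in Section \ref{sec.iso}.

The simplification concerns the converse. In \cite{VV15}, it uses Connes's theory of full factors and their discrete decompositions \cite{Co74}, a conjugacy lemma of Ioana, Peterson and Popa \cite[Lemma 8.4]{IPP08} and, above all, Ioana's theorem on normalizers in amalgamated free products \cite{Io15,Va14}. The latter depends on \cite{PV14}, and so on the complete metric approximation property of free groups, on the weak compactness technique of Ozawa and Popa \cite{OP10} and on malleable deformations. The later extensions \cite{Ve15,Is19} take the same normalizer theorems as input. We use none of these results. Instead, we prove directly the following special case of Ioana's theorem; the terminology is recalled in Section \ref{sec.decomp}.

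\begin{thmstar}\label{thm.B}
Let $\Lambda$ be the free product of a countably infinite group and a nontrivial countable group, and let $(A,u)$ be a $\Lambda$-decomposition of a $\II_1$ factor $N$. If $B\subset N$ is an amenable, regular, irreducible subfactor, then $B\prec_N A$.
\end{thmstar}

The proof is modeled on an argument of Adams \cite{Ad90} for equivalence relations: an invariant measure on the boundary of a tree lives on at most two points, so that there is a canonical one, and this one is invariant under the normalizer. We show that if $B\not\prec_N A$, a boundary algebra of the Bass--Serre tree cannot carry three mutually orthogonal $B$-central states. The $B$-central states then form a finite dimensional convex set. Its centroid is an invariant mean for $\Lambda$, which cannot exist.

Several ingredients have precedents. The four term identity in Lemma \ref{lem.cotlar} is a variant of the free Cotlar identity of Mei and Ricard \cite{MR17}; see \cite{GPX22} for groups acting on trees. Central states were combined with boundary actions in \cite{BC15,BIP21} and recently in \cite{ADJS26,Is26}, and the normal corner of a bidual is used in \cite{DKP23}. In \cite{BIP21,Is26}, invariance under the normalizer comes from weak compactness. To our knowledge, the bound on the number of orthogonal central states (Lemma \ref{lem.three}) and its use in place of weak compactness are new.

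Section \ref{sec.noniso} contains two short arguments that replace \cite[Lemma 8.4]{IPP08} and the theory of full factors. Beyond basic modular theory and Popa's intertwining criterion, the only substantial result that we quote is the Connes--Ocneanu theorem, which is needed only in Section \ref{sec.iso}. The further results of \cite{VV15} on direct product groups are not considered here.

\section{Preliminaries and notation}

Apart from the biduals in Section \ref{sec.regular}, von Neumann algebras have separable predual. For any state $\om$, we write $\|x\|_\om=\om(x^*x)^{1/2}$.

\subsection{Almost periodic states}

Let $\vphi$ be a faithful normal state on $M$. For $\gamma>0$, put
$$M_{\vphi,\gamma}=\{y\in M\mid \sigma^\vphi_t(y)=\gamma^{it}y\ \text{ for all } t\},$$
so that $M_\vphi=M_{\vphi,1}$ is the centralizer. For $y\in M_{\vphi,\gamma}$ and $x\in M$, we have
\begin{equation}\label{eq.eigen}
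\vphi(yx)=\gamma\,\vphi(xy)\qquad\text{and}\qquad\|xy\|_\vphi\le\gamma^{-1/2}\,\|y\|\,\|x\|_\vphi .
\end{equation}
The state $\vphi$ is \emph{almost periodic} if $\Delta_\vphi$ is diagonalizable. In that case, $M_{\vphi,\gamma}\ne0$ exactly when $\gamma$ is an eigenvalue, and these spaces span a weakly dense $*$-subalgebra. Also, $M_\vphi\neq\C$ unless $M=\C$. Indeed, if $M_\vphi=\C$, every $y\in M_{\vphi,\gamma}$ satisfies $y^*y=yy^*=\|y\|^2$, so that $y=0$ or $\gamma=1$ by \eqref{eq.eigen}.

\subsection{Cocycle conjugacy and decompositions}\label{sec.decomp}

Actions $\al^0,\al^1$ of a countable group $G$ on $M_0,M_1$ are \emph{cocycle conjugate} through an isomorphism $\theta:M_0\to M_1$ if there are unitaries $w_g\in M_1$ with
$$w_{gh}=w_g\al^1_g(w_h)\qquad\text{and}\qquad\theta\al^0_g\theta^{-1}=\Ad w_g\circ\al^1_g .$$
Then $\theta$ extends to an isomorphism of the crossed products, by $u_g\mapsto w_gu_g$.

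Let $(N,\tau)$ be a $\II_1$ factor. We write $\hat x\in L^2(N)$ for the vector given by $x\in N$, and $J\hat x=\widehat{x^*}$. A subfactor $B\subset N$ is \emph{regular} if its normalizer generates $N$, and \emph{irreducible} if $B'\cap N=\C$. In the irreducible case, every normal $B$-central functional on $N$ is a multiple of $\tau$, because its density commutes with $B$.

A \emph{$\Lambda$-decomposition} $(A,u)$ of $N$ consists of an irreducible subfactor $A$ and unitaries $(u_g)_{g\in\Lambda}$ normalizing $A$, such that $u_e=1$, $u_gu_h\in Au_{gh}$ and $L^2(N)=\bigoplus_g\overline{Au_g}$. In other words, $N$ is the crossed product of $A$ by an outer cocycle action. We write $x_g=E_A(xu_g^*)u_g$ for the components of $x\in N$. Decompositions pass to corners. If $p\in A$ is a nonzero projection, choose $a_g\in\cU(A)$ such that $a_gu_g$ commutes with $p$. Then $pAp$ and the unitaries $a_gu_gp$ form a $\Lambda$-decomposition of $pNp$.

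The basic construction $\langle N,e_A\rangle=(JAJ)'$ has the trace $\Tr(T)=\sum_g\langle T\hat u_g,\hat u_g\rangle$. We write $B\prec_NA$ if $B'\cap\langle N,e_A\rangle$ contains a nonzero projection of finite trace. By Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po06}, if $B\not\prec_NA$, there is a sequence $b_n\in\cU(B)$ with $\|E_A(xb_ny)\|_2\to0$ for all $x,y\in N$. In particular,
\begin{equation}\label{eq.escape}
\|(b_n)_g\|_2\to0\quad\text{for every } g\in\Lambda .
\end{equation}

\subsection{Centralizers of Bernoulli crossed products}

Let $P\ne\C$ be an amenable factor with a faithful normal almost periodic state $\phi$, and let $G$ be a countably infinite group. Put $(A,\vphi)=(P,\phi)^G$, an amenable factor, and let $\al$ be the Bernoulli action. The canonical extension of $\vphi$ to $M=A\rtimes G$ is again denoted by $\vphi$. It is almost periodic, and $M_\vphi=A_\vphi\rtimes G$. The eigenvalues of $\Delta_\vphi$, on $A$ as well as on $M$, are the finite products of eigenvalues of $\Delta_\phi$. They form the group $\Gamma(P,\phi)$. The next lemma combines \cite[Lemmas 2.4 and 2.5]{VV15} in the form that we need.

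\begin{lemma}\label{lem.irred}
We have $A_\vphi'\cap M=\C$. Consequently, $A_\vphi$ is an amenable $\II_1$ factor on which $G$ acts outerly, and $(A_\vphi,u)$ is a $G$-decomposition of the $\II_1$ factor $M_\vphi$.
\end{lemma}
\begin{proof}
Let $\pi_j:P\to A$ be the embedding in position $j$. Take $y\in P_{\phi,\gamma}$, $y'\in P$, $a\in A$ and $g\neq e$. Approximating by finite tensors and using \eqref{eq.eigen}, we see that, as $j\to\infty$,
$$\pi_j(y')\to\phi(y')\ \text{ and }\ \pi_j(y')\pi_{gj}(y)\to\phi(y')\phi(y)\ \text{ weakly},\qquad [a,\pi_j(y)]\to0\ \text{ strongly}.$$
The $g$-th Fourier coefficient $a\in A$ of an element of $A_\vphi'\cap M$ satisfies $ca=a\al_g(c)$ for all $c\in A_\vphi$.

If $g=e$, take $0\ne y\in P_{\phi,\gamma}$ and $c=\pi_i(y)\pi_j(y^*)$. Then $a\,\pi_i(y)\pi_j(y^*y)=\pi_i(y)\pi_j(y^*)\,a\,\pi_j(y)$. Letting $j\to\infty$ shows that $a$ commutes with $\pi_i(y)$. So $a$ is central in $A$, hence scalar.

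If $g\ne e$, take $0\neq y\in P_\phi$ with $\phi(y)=0$ and $c=\pi_j(y)$. Then $\pi_j(y^*y)\,a=\pi_j(y^*)\,a\,\pi_{gj}(y)$. Letting $j\to\infty$ gives $\phi(y^*y)a=0$.

Thus $A_\vphi'\cap M=\C$. The finite factor $A_\vphi$ has outer automorphisms, so it is of type $\II_1$. It is amenable as the range of a conditional expectation on $A$.
\end{proof}

\subsection{Free product groups}\label{sec.free}

Let $\Lambda=\Sigma*\Upsilon$ with $\Sigma$ infinite and $\Upsilon$ nontrivial, and let $W\subset\Lambda$ be the set of reduced words whose first letter lies in $\Upsilon$. We need the classical paradoxical decompositions of $\Lambda$.

\begin{lemma}\label{lem.mean}
There is no left invariant mean on a left invariant algebra of subsets of $\Lambda$ that contains $W$. There is no conjugation invariant mean on $\Lambda\setminus\{e\}$. In particular, $\Lambda$ has no nontrivial finite normal subgroup.
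\end{lemma}
\begin{proof}
For both actions, the translates of $W$ by the elements of $\Sigma$ are pairwise disjoint, and any $t\in\Upsilon\setminus\{e\}$ moves the complement of $W$ into $W$. So an invariant mean vanishes on $W$ and on its complement.
\end{proof}

The Bass--Serre tree has vertex set $\Lambda/\Sigma\sqcup\Lambda/\Upsilon$ and, for each $g\in\Lambda$, one edge joining $g\Sigma$ to $g\Upsilon$. The group $\Lambda$ acts freely on the edges. We fix the vertex $o=\Sigma$. The edge joining $\Sigma$ to $\Upsilon$ separates $go$ from $o$ exactly when $g\in W$.

\section{Isomorphisms between Bernoulli crossed products}\label{sec.iso}

This section follows the argument of \cite[Section 3]{VV15}. It relies on the following classical result.

\begin{theorem}[{Connes \cite{Co76}, Ocneanu \cite[Corollary 1.4 and Theorem 2.9]{Oc85}}]\label{thm.ocneanu}
Two outer actions of a countable amenable group on amenable $\II_1$ factors are cocycle conjugate. The same holds on amenable $\II_\infty$ factors, provided that each group element scales the trace by the same number in both actions.
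\end{theorem}

\begin{proposition}\label{prop.iso}
Let $(P_i,\phi_i)$ be as in Theorem \ref{thm.A}, with $\Gamma(P_0,\phi_0)=\Gamma(P_1,\phi_1)=\Gamma$. Let $\Sigma$ be countably infinite and amenable, let $\Upsilon$ be countable and put $\Lambda=\Sigma*\Upsilon$. Then the Bernoulli actions of $\Lambda$ on $(P_0,\phi_0)^\Lambda$ and $(P_1,\phi_1)^\Lambda$ are cocycle conjugate.
\end{proposition}
\begin{proof}
{\bf Step 1:} the Bernoulli actions $\al^i$ of $\Sigma$ on $(D_i,\vphi_i)=(P_i,\phi_i)^\Sigma$ are cocycle conjugate through a state preserving isomorphism.

When $\Gamma=\{1\}$, this follows from Lemma \ref{lem.irred} and Theorem \ref{thm.ocneanu}. Assume that $\Gamma\ne\{1\}$ and omit the index $i$ for a moment. Equip $\widetilde D=D\ovt B(\ell^2\Gamma)$ with the weight $\widetilde\vphi(x)=\sum_\gamma\gamma\,\vphi(x_{\gamma,\gamma})$. Its centralizer $C$ consists of the matrices with $x_{\gamma,\gamma'}\in D_{\vphi,\gamma'/\gamma}$. The diagonal corners of $C$ equal $D_\vphi$, all other corners are nonzero, and the trace $\widetilde\vphi|_C$ is infinite. So $C$ is an amenable $\II_\infty$ factor.

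Let $\ell_\gamma\in1\ot B(\ell^2\Gamma)$ be translation by $\gamma$. The modular group of $\widetilde\vphi$ extends to an action of the compact group $\widehat\Gamma$ whose spectral subspaces are the $C\ell_\gamma$. Hence $\widetilde D=C\rtimes\Gamma$, and $\widetilde\vphi$ is the trace of $C$ composed with the canonical expectation. Let $\Sigma\times\Gamma$ act on $C$ by
$$\beta_{(s,\gamma)}=(\al_s\ot\id)\circ\Ad\ell_\gamma .$$
This automorphism scales the trace by $\gamma$. If it is inner, then $\gamma=1$, so it fixes $f=1\ot e_{1,1}$ and is inner on $fCf=D_\vphi$. Then $s=e$ by Lemma \ref{lem.irred}. So $\beta$ is outer.

By Theorem \ref{thm.ocneanu}, both $\beta^0$ and $\beta^1$ are cocycle conjugate to $\beta^1\ot\id$ on $C_1\ovt R_\infty$, where $R_\infty$ is the hyperfinite $\II_\infty$ factor. This action commutes with the automorphisms of $R_\infty$, which scale the trace by arbitrary positive numbers. So $\beta^0$ and $\beta^1$ are cocycle conjugate through a trace preserving $\theta:C_0\to C_1$, with a cocycle $w$. After a unitary conjugation, $\theta(f)=f$.

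Extend $\theta$ to a weight preserving isomorphism $\widetilde D_0\to\widetilde D_1$ by $\ell_\gamma\mapsto w_\gamma\ell_\gamma$. For $s\in\Sigma$, the identity
$$\theta\circ(\al^0_s\ot\id)=\Ad w_s\circ(\al^1_s\ot\id)\circ\theta$$
holds on $C_0$. It holds on $\ell_\gamma$ because $w_s\beta^1_s(w_\gamma)=w_\gamma\beta^1_\gamma(w_s)$. So it holds everywhere, and $w_s$ commutes with $f$. Cutting down by $f$ proves Step 1.

{\bf Step 2:} co-induction. Let $\theta:P_0^\Sigma\to P_1^\Sigma$ and $w_s\in P_1^\Sigma$ be given by Step 1, and let $\al^i$ now denote the Bernoulli actions of $\Lambda$. Let $\cI$ consist of $e$ and the reduced words that end with a letter of $\Upsilon$. Then $\Lambda=\bigsqcup_{h\in\cI}h\Sigma$. Since $\theta$ is state preserving, the maps $\al^1_h\theta\al^0_{h^{-1}}:P_0^{h\Sigma}\to P_1^{h\Sigma}$, $h\in\cI$, have a tensor product $\Theta:P_0^\Lambda\to P_1^\Lambda$. As $\Upsilon$ permutes $\cI$ and $\Sigma$ permutes $\cI\setminus\{e\}$, we get
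$$\Theta\al^0_t\Theta^{-1}=\al^1_t\quad(t\in\Upsilon),\qquad\Theta\al^0_s\Theta^{-1}=\Ad w_s\circ\al^1_s\quad(s\in\Sigma).$$
The representations $t\mapsto u_t$ and $s\mapsto w_su_s$ in $P_1^\Lambda\rtimes\Lambda$ combine into a representation $g\mapsto w_gu_g$ of the free product, with $w_g\in\cU(P_1^\Lambda)$. This is the required cocycle.
\end{proof}

\section{Regular amenable subfactors and the boundary of a tree}\label{sec.regular}

In this section, we prove Theorem \ref{thm.B}. Fix $\Lambda$, $N$, $(A,u)$ and $B$ as in its statement, and let $N_\alg$ be the linear span of the spaces $Au_g$.

Let $\cF$ be the $*$-algebra of functions on the vertices of the Bass--Serre tree that change value across only finitely many edges. It is invariant under $(g\cdot F)(v)=F(g^{-1}v)$. We let $F\in\cF$ act on $L^2(N)$ as the scalar $F(go)$ on $\overline{Au_g}$. Then
$$xF=(g\cdot F)x\quad\text{for all } x\in Au_g .$$
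So the operators $yF$, with $y\in N_\alg$ and $F\in\cF$, span a unital $*$-algebra $\cE_\alg\subset B(L^2(N))$. Denote its norm closure by $\cE$.

For an operator $T$ on $L^2(N)$, put $T^\circ=JT^*J$. Thus $y^\circ$ is right multiplication by $y\in N$, and $F^\circ$ is the scalar $F(g^{-1}o)$ on $\overline{Au_g}$. When an operator $S$ maps the subspace $N_\alg\subset L^2(N)$ into itself, as all elements of $\cE_\alg$ and $\cE_\alg^\circ$ do, we write $S[x]\in N_\alg$ for the element whose vector is $S\hat x$. It should not be confused with the product of operators $Sx$. Note that $\|S[x]\|_2\le\|S\|\,\|x\|_2$.

The first lemma contains all the geometry that we use.

\begin{lemma}\label{lem.cotlar}
Let $S,T\in\cE_\alg$. For $x\in N_\alg$, define
$$\delta(x)=SxT-S[x]\,T-S\,T^\circ[x]+(ST^\circ)[x]\ \in\ \cE_\alg .$$
There exist a finite set $K\subset\Lambda$ and $\kappa>0$ such that $\|\delta(x)\|_\om\le\kappa\sum_{g\in K}\|x_g\|_2$ for all $x\in N_\alg$ and all states $\om$ on $\cE$ that agree with $\tau$ on $N_\alg$.
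\end{lemma}
\begin{proof}
By linearity, we may assume that $S=yF$ and $T=F'z$, with $F,F'\in\cF$, $y\in N_\alg$ and $z\in Au_k$, and that $x\in Au_g$. Write $F''=g\cdot F'$, so that $F''(o)=F'(g^{-1}o)$. The four terms are
\begin{align*}
SxT&=y\,FF''\,xz, & S[x]\,T&=F(go)\;y\,F''\,xz,\\
S\,T^\circ[x]&=F''(o)\;y\,F\,xz, & (ST^\circ)[x]&=F''(o)F(gko)\;yxz .
\end{align*}
Hence $\delta(x)=y\,\Phi_g\,xz$, where
$$\Phi_g=\bigl(F-F(go)\bigr)\bigl(F''-F''(o)\bigr)+F''(o)\bigl(F(gko)-F(go)\bigr).$$
So $\|\delta(x)\|_\om\le\|y\|\,\|\Phi_g\|_\infty\|z\|\,\|x\|_2$. It remains to show that $\Phi_g=0$ for all but finitely many $g$.

Take a finite subtree $Y$ that contains $o$, $ko$ and all edges across which $F$ or $F'$ changes. Since $\Lambda$ acts freely on the edges, $Y$ and $gY$ have no common edge for $g$ outside a finite set $K$. Fix $g\notin K$. Then $F$ is constant on $gY$, so $F(gko)=F(go)$. Given a vertex $v$, follow a shortest path from $v$ to $Y\cup gY$. If it ends in $gY$, continue inside $gY$ to $go$. No edge of $Y$ is used, so $F(v)=F(go)$. If it ends in $Y$, continue inside $Y$ to $o$. No edge of $gY$ is used, so $F''(v)=F''(o)$. In both cases, $\Phi_g(v)=0$.
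\end{proof}

The algebra $\cE$ need not contain $B$, so we define $B$-central states through the bidual. Let $\cA$ be the norm closure of $N_\alg$ and view $\cA^{**}\subset\cE^{**}$. Let $p$ be the central projection of $\cA^{**}$ that supports the normal surjection $\cA^{**}\to N$. We obtain a normal $*$-isomorphism $x\mapsto\tilde x$ of $N$ onto $\cA^{**}p$, with $\tilde x=xp=px$ for $x\in N_\alg$. We do not need $p$ to be central in $\cE^{**}$. Identifying states on $\cE$ with normal states on $\cE^{**}$, define the closed convex set
$$\cK=\bigl\{\om\text{ a state on }\cE\bigm|\om(p)=1\text{ and }\om(\tilde bX)=\om(X\tilde b)\text{ for all }b\in B,\ X\in\cE^{**}\bigr\}.$$

\begin{lemma}\label{lem.nonempty}
The set $\cK$ is nonempty. Every $\om\in\cK$ satisfies $\om(\tilde x)=\tau(x)$ for all $x\in N$, and so agrees with $\tau$ on $N_\alg$.
\end{lemma}
\begin{proof}
The second statement holds because $B$ is irreducible. By amenability, there is a conditional expectation $E:B(L^2(B))\to B$. Then $\Omega(T)=\tau(E(e_BTe_B))$ is a $B$-central state on $B(L^2(N))$ that extends $\tau$. Put $\om=\Omega|_\cE$. Since $\om|_\cA=\tau$, we have $\om(p)=1$ and $\om(\tilde x)=\tau(x)$ for $x\in N$. For $T\in\cE$, the identities $\om(\tilde xT)=\Omega(xT)$ and $\om(T\tilde x)=\Omega(Tx)$ hold for $x\in N_\alg$. By the Cauchy--Schwarz inequality, all four expressions are $\|\cdot\|_2$-continuous in $x$. So the identities hold for all $x\in N$, and $\om\in\cK$.
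\end{proof}

We come to the main point.

\begin{lemma}\label{lem.three}
If $B\not\prec_NA$, there are no three states in $\cK$ with pairwise orthogonal supports in $\cE^{**}$.
\end{lemma}
\begin{proof}
Take $b_n\in\cU(B)$ satisfying \eqref{eq.escape}. We claim that for all $\om\in\cK$ and $S,T\in\cE_\alg$,
\begin{equation}\label{eq.key}
\limsup_n|\langle ST^\circ\hat b_n,\hat b_n\rangle|\le2\,\|S\|\,\|T\|_\om+\|T\|\,\|S^*\|_\om .
\end{equation}
Let $b\in\cU(B)$ and $x\in N_\alg$ with $\|x\|\le1$. We apply $\om(\tilde b^*\,\cdot\,)$ to the four terms of $\delta(x)$. For $y\in N_\alg$, we have $\tilde b^*y=\widetilde{b^*y}$. So the last term gives $\langle ST^\circ\hat x,\hat b\rangle$. For the other three, the Cauchy--Schwarz inequality gives
\begin{align*}
|\om(\tilde b^*SxT)|&\le\|S\|\,\|T\|_\om,\\
|\om(\tilde b^*S[x]\,T)|&\le\|S[x]^*b\|_2\,\|T\|_\om\le\|S\|\,\|T\|_\om,\\
|\om(\tilde b^*S\,T^\circ[x])|&\le\|S^*\tilde b\|_\om\,\|T^\circ[x]\|_2\le\|S^*\|_\om\,\|T\| .
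\end{align*}
In the last line, we used $B$-centrality in the form $\om(\tilde b^*SS^*\tilde b)=\om(SS^*)$. Since $|\om(\tilde b^*\delta(x))|\le\|\delta(x)\|_\om$, Lemma \ref{lem.cotlar} yields
$$|\langle ST^\circ\hat x,\hat b\rangle|\le2\,\|S\|\,\|T\|_\om+\|T\|\,\|S^*\|_\om+\kappa\sum_{g\in K}\|x_g\|_2 ,$$
where $K$ and $\kappa$ depend only on $S$ and $T$. By Kaplansky's density theorem, we may let $x$ tend to $b$ in $\|\cdot\|_2$. Taking $b=b_n$ then proves \eqref{eq.key}.

Suppose that $\om_1,\om_2,\om_3\in\cK$ have pairwise orthogonal supports $e_1,e_2,e_3$, and let $\eps>0$. By Kaplansky's theorem in $\cE^{**}$, there are self-adjoint contractions $S_1,S_2\in\cE_\alg$ with $\|S_i-e_i\|_{\om_k}<\eps/2$ for $i=1,2$ and $k=1,2,3$. Put $S_3=1-S_1-S_2$. Then
$$\|S_i\|\le3\ \text{ for all } i,\qquad\|S_i\|_{\om_k}<\eps\ \text{ whenever } i\ne k .$$
For every pair $(i,j)$, there is a $k\notin\{i,j\}$. Applying \eqref{eq.key} with $\om_k$ gives $\limsup_n|\langle S_iS_j^\circ\hat b_n,\hat b_n\rangle|\le9\eps$. But $\sum_{i,j}S_iS_j^\circ=1$, so that $1\le81\eps$. For small $\eps$, this is a contradiction.
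\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Assume that $B\not\prec_NA$. The support of every $\om\in\cK$ commutes with $\tilde B$. Let $r\le p$ be the supremum of these supports and put $\cZ=r(\tilde B'\cap\cE^{**})r$. If $q\in\cZ$ is a nonzero projection, there is an $\om\in\cK$ with $\om(q)>0$. Then $\om(q\,\cdot\,q)/\om(q)$ belongs to $\cK$ and is supported under $q$. By Lemma \ref{lem.three}, $\cZ$ does not contain three nonzero orthogonal projections. So $\cZ$ is finite dimensional.

Restriction to $\cZ$ is injective on $\cK$. Indeed, if $\om\ne\om'$ belong to $\cK$, the uniqueness of the Jordan decomposition shows that the support $q$ of $(\om-\om')_+$ lies in $\cZ$, and $\om(q)>\om'(q)$. So $\cK$ is a nonempty, finite dimensional, compact convex set. Its centroid $\om$ is fixed by every affine bijection of $\cK$, in particular by $\om'\mapsto\om'(\tilde u^*\,\cdot\,\tilde u)$ for every unitary $u\in N$ that normalizes $B$.

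Since $B$ is regular and $\om$ is normal, we get $\om(\tilde xX)=\om(X\tilde x)$ for all $x\in N$ and $X\in\cE^{**}$. Therefore,
$$\om(g\cdot F)=\om(\tilde u_gF\tilde u_g^*)=\om(F)\quad\text{for all } g\in\Lambda,\ F\in\cF .$$
The image of $\cF$ in $\ell^\infty(\Lambda)$ contains the indicator function of $W$. This contradicts Lemma \ref{lem.mean}.
\end{proof}

\section{Non-isomorphism results}\label{sec.noniso}

All groups in this section are free products as in Section \ref{sec.free}. We first recover the group from a $\II_1$ factor. This takes the place of \cite[Lemma 8.4]{IPP08}.

\begin{proposition}\label{prop.group}
If a $\II_1$ factor $N$ has a $\Lambda$-decomposition $(A,u)$ and a $\Lambda'$-decomposition $(B,v)$ with $A$ and $B$ amenable, then $\Lambda\cong\Lambda'$.
\end{proposition}
\begin{proof}
On $\cD=B'\cap(JAJ)'$, we have commuting actions of $\Lambda$ by $\Ad Ju_gJ$ and of $\Lambda'$ by $\Ad v_h$. Let $T\in\cD$ be positive and of finite trace in $\langle N,e_A\rangle$. The functional $\Tr(T\,\cdot\,)$ on $N$ is normal and $B$-central, so it equals $\Tr(T)\tau$. Hence $\sum_g\langle(g\cdot T)\hat x,\hat x\rangle=\Tr(x^*Tx)=\Tr(T)\|x\|_2^2$ for all $x\in N$, that is,
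\begin{equation}\label{eq.sum}
\sum_{g\in\Lambda}g\cdot T=\Tr(T)\,1 .
\end{equation}
In particular, nonzero projections in $\cD$ have trace at least $1$. Since $B\prec_NA$ by Theorem \ref{thm.B}, it follows that $\cD$ has a minimal projection $z$ of finite trace.

Let $(z_{ij})_{i,j\le m}$ be matrix units in $\cD$ with $z_{11}=z$. The element $X=\sum z_{ij}\ot e_{ij}\in\cD\ot M_m(\C)$ is positive and has norm $m$. By \eqref{eq.sum} and linearity, $X\le\sum_g(g\ot\id)(X)=\Tr(z)1$. So $m\le\Tr(z)$. The central support $y$ of $z$ is therefore a minimal central projection of finite trace. Applying \eqref{eq.sum} to $y$, we see that $\Lambda$ acts transitively, with finite stabilizers, on the set $\cY$ of minimal central projections of $\cD$.

Conjugation by $J$ exchanges the roles of the two decompositions. So $\Lambda'$ also acts transitively on $\cY$ with finite stabilizers. Because the two actions commute and are transitive, the stabilizer of a point under either of them fixes all of $\cY$. It is thus a finite normal subgroup, and trivial by Lemma \ref{lem.mean}. We have found commuting simply transitive actions, and the formula $g\cdot y=\eta(g)^{-1}\cdot y$ defines an isomorphism $\eta:\Lambda\to\Lambda'$.
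\end{proof}

The passage from type $\III$ to type $\II_1$ is provided by the next proposition. It could be deduced from Connes's results on full factors \cite[Section 4]{Co74}, but a direct proof is short.

\begin{proposition}\label{prop.states}
Let $M=(P,\phi)^\Lambda\rtimes\Lambda$, with its canonical state $\vphi$, and let $\psi$ be a faithful normal almost periodic state on $M$. There are nonzero projections $p\in M_\vphi$, $q\in M_\psi$ and an isomorphism $pMp\to qMq$ that intertwines $\sigma^\vphi$ and $\sigma^\psi$.
\end{proposition}
\begin{proof}
The space $L^2(M,\vphi)\ominus\C1$ is the orthogonal sum of the closures of the spaces $(P\ominus\C1)^{\ot I}u_h$, where $I\subset\Lambda$ is finite, $h\in\Lambda$ and $(I,h)\ne(\emptyset,e)$. The unitary $\Ad u_g$ permutes the summands by $(I,h)\mapsto(gI,ghg^{-1})$. Almost invariant unit vectors would give an invariant mean on these pairs. Sending $(I,h)$ to the uniform measure on $I$ if $I\neq\emptyset$, and to $h$ otherwise, we would get a left invariant mean on $\Lambda$ or a conjugation invariant mean on $\Lambda\setminus\{e\}$. Lemma \ref{lem.mean} excludes both. So there are a finite set $K\subset\Lambda$ and $\eps>0$ such that for every $w\in\cU(M)$,
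\begin{equation}\label{eq.gap}
\max_{g\in K}\|u_gw-wu_g\|_\vphi<\eps\quad\Longrightarrow\quad|\vphi(w)|\ge1/2 .
\end{equation}

Connes's cocycle theorem \cite[Theorem VIII.3.3]{Ta03} provides a strongly continuous family $w_t\in\cU(M)$ with $w_{s+t}=w_s\sigma^\vphi_s(w_t)$ and $\sigma^\psi_t=\Ad w_t\circ\sigma^\vphi_t$. Since $u_g\in M_\vphi$,
$$\|u_gw_t^*-w_t^*u_g\|_\vphi=\|\sigma^\psi_t(u_g)-u_g\|_\vphi .$$
The norms $\|\cdot\|_\vphi$ and $\|\cdot\|_\psi$ induce the same topology on bounded sets, and $\Delta_\psi$ is diagonalizable. So the right hand side is less than $\eps$ for all $g\in K$ whenever $t$ lies in a suitable set $\{t\mid\max_{j\le n}|\gamma_j^{it}-1|<\eps'\}$. Such a set has positive lower density in $\mathbb R$, and $|\vphi(w_t)|\ge1/2$ on it by \eqref{eq.gap}.

The maps $x\mapsto w_t\sigma^\vphi_t(x)$ form a unitary group on $L^2(M,\vphi)$. Hence $\vphi(w_t)=\int e^{iat}\,d\mu(a)$ for a probability measure $\mu$. By Wiener's lemma, the mean value of $|\vphi(w_t)|^2$ is $\sum_a\mu(\{a\})^2$. So $\mu$ has an atom $a$. Let $v$ be a weak limit point of $\frac1{2L}\int_{-L}^Le^{-iat}w_t\,dt$ as $L\to\infty$. Then
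$$\vphi(v)=\mu(\{a\})>0\qquad\text{and}\qquad w_t\sigma^\vphi_t(v)=e^{iat}v\ \text{ for all } t .$$
It follows that $v^*v\in M_\vphi$ and $vv^*\in M_\psi$, and that the polar part of $v$ satisfies the same eigenvalue equation. So we may assume that $v$ is a nonzero partial isometry. Then $\sigma^\psi_t(vxv^*)=v\sigma^\vphi_t(x)v^*$ for all $x\in M$. Take $p=v^*v$, $q=vv^*$ and the isomorphism $\Ad v$.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}

If the invariants agree, the factors are isomorphic by Proposition \ref{prop.iso}.

Conversely, put $A_i=(P_i,\phi_i)^{\Lambda_i}$ and assume that $M=A_0\rtimes\Lambda_0=A_1\rtimes\Lambda_1$. Let $\vphi_0,\vphi_1$ be the two canonical states. By Proposition \ref{prop.states}, there are nonzero projections $p_i\in M_{\vphi_i}$ and an isomorphism $p_0Mp_0\to p_1Mp_1$ that maps $p_0M_{\vphi_0,\gamma}\,p_0$ onto $p_1M_{\vphi_1,\gamma}\,p_1$ for every $\gamma>0$.

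By Lemma \ref{lem.irred}, $M_{\vphi_i}$ is a factor, so $p_i$ has central support $1$ in it. Since $M_{\vphi_i,\gamma}$ is an $M_{\vphi_i}$-bimodule, $p_iM_{\vphi_i,\gamma}\,p_i$ is nonzero exactly when $M_{\vphi_i,\gamma}$ is, that is, when $\gamma\in\Gamma(P_i,\phi_i)$. Hence $\Gamma(P_0,\phi_0)=\Gamma(P_1,\phi_1)$.

Taking $\gamma=1$, we get $p_0M_{\vphi_0}p_0\cong p_1M_{\vphi_1}p_1$. After a unitary conjugation in $M_{\vphi_i}$, the projection $p_i$ lies in the $\II_1$ subfactor $(A_i)_{\vphi_i}$. By Lemma \ref{lem.irred} and Section \ref{sec.decomp}, the factor $p_iM_{\vphi_i}p_i$ has a $\Lambda_i$-decomposition over the amenable subfactor $p_i(A_i)_{\vphi_i}p_i$. Proposition \ref{prop.group} gives $\Lambda_0\cong\Lambda_1$. \qed

\end{document}
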